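\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent{\bf #1}\ }{\hfill$\Box$\par\bigskip}

\begin{document}

\title{A Short Proof of the Androulakis--Odell Theorem\\
on Mixed Tsirelson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
Androulakis and Odell computed the constants $\ddot\delta_\alpha$ and the
spectral index of every block subspace of a regular space
$T(\theta_n,S_n)_{\N}$. They also showed that the space is arbitrarily
distortable when $\theta_n/\theta^n\to0$, where $\theta=\lim_n\theta_n^{1/n}$.
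We give a short proof of their full theorem. It uses neither averaging trees
nor the tree analysis of functionals. Both are replaced by one inequality
about a single application of the family $S_1$.

\section{Introduction}

In an asymptotic $\ell_1$ space, $n$ successive vectors supported beyond the
$n$th coordinate satisfy a lower $\ell_1$ estimate with a constant independent
of $n$. Odell, Tomczak-Jaegermann and Wagner \cite{OTW} attached a constant
$\delta_\alpha$ of this kind to each Schreier family $S_\alpha$. These constants
detect distortion. If $\delta_n$ is small on every block subspace, and is much
larger for some equivalent norm, then that norm distorts the space.

\bigskip\noindent
The mixed Tsirelson spaces were introduced by Argyros and Deliyanni \cite{AD}.
For a regular space $X=T(\theta_n,S_n)_{\N}$, Androulakis and Odell
\cite[Theorem 4.2]{AO} proved that the supremum of $\delta_n$ over all
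renormings and block subspaces is $\theta^n$, and that $X$ is arbitrarily
distortable if $\theta_n/\theta^n\to0$. The difficult step is an upper bound for
$\delta_j(Y)$ valid for all block subspaces $Y$. They obtain it by building
trees of averages with an error parameter at each node, estimating norms through
the levels of these trees (their Lemmas 4.11--4.13), and then descending through
a further tree to find suitable vectors in $Y$ (their Lemma 4.15).

The later arguments known to us also work with trees. Manoussakis and Pelczar
\cite{MP} apply the reasoning of \cite{AO} when $\theta_n/\theta^n$ decreases.
Kutzarova, Manoussakis and Pelczar-Barwacz \cite{KMP} combine averaging trees
with the tree analysis of functionals to distort the modified spaces when
$\theta_n/\theta^n$ decreases to $0$. Leung and Tang \cite{LT} use norming trees
to show that $X$ is arbitrarily distortable if each block subspace contains an
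$\ell_1$-$S_\omega$-spreading model. By \cite{ADM} this covers the case
$\theta=1$.

\bigskip\noindent
We do not follow the norm of any particular average. In section~\ref{S:av} we
associate to a norm $N$ a number $u_m(N)$, its largest limiting value on convex
combinations that put little mass on every set in $S_m$. We prove that
\[ u_{m+1}(N')\le u_m(N), \]
where $N'$ is obtained from $N$ by one $S_1$-admissible splitting. In
section~\ref{S:T} this inequality is used twice, first to find good vectors in
$Y$ and then to bound their averages. This proves the theorem. A small addition
at the end, not needed for the theorem, sharpens the upper bound for
$\delta_j(Y)$.

The outline of the proof is that of \cite{AO}. We take from there the reduction
to a renorming and an upper bound, the statement of lemma~\ref{L:good} (a form
of their Lemma 4.15), and the choice of a block sequence with at most one
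exceptional term for each weight. The last device goes back to Schlumprecht
\cite{S}. The renorming is a variant of one in \cite{OTW}, and the comparison of
growth rates in lemma~\ref{L:good} is in the spirit of James \cite{J}. Our
contribution is to replace the estimates on trees by proposition~\ref{P:shift}
and lemma~\ref{L:unfold}. We assume only the existence of the norm and the
elementary facts listed in section~\ref{S:prel}. In particular, no stabilization
and no results on the $\Delta$-spectrum are needed.

\section{Preliminaries}\label{S:prel}

Let $(e_i)$ be the unit vector basis of $c_{00}$. For $x\in c_{00}$ and
$E\subseteq\N$, $Ex$ is the restriction of $x$ to $E$, and $\ran(x)$ is the
least interval containing $\supp(x)$. We write $E<F$ for $\max E<\min F$ and
$k\le E$ for $k\le\min E$. For vectors this notation refers to their supports.
By $Y\prec X$ we mean that $Y$ is the closed span of a block basis of the given
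basis of $X$. This block basis is then the given basis of $Y$.

For an equivalent norm $|\cdot|$ on $(Y,\|\cdot\|)$ put
\[ D(Y,|\cdot|)=\sup\{|y|/|z| : y,z\in Y,\ \|y\|=\|z\|=1\}. \]
The space $X$ is {\em arbitrarily distortable} if for each $\lambda>1$ some
equivalent norm on $X$ has $D(Y,|\cdot|)\ge\lambda$ for all $Y\prec X$.

\begin{Def}{\rm\cite{AA}}
The family $S_0$ consists of the singletons and the empty set. The members of
$S_{\alpha+1}$ are the empty set and the unions $F_1\cup\dots\cup F_k$ with
$k\le F_1<\dots<F_k$ and all $F_l\in S_\alpha$. For a limit ordinal
$\alpha<\omega_1$ one fixes $\alpha_n\nearrow\alpha$, and $F\in S_\alpha$ means
that $n\le F\in S_{\alpha_n}$ for some $n$.
\end{Def}

Non-empty sets $E_1<\dots<E_k$ are {\em $\alpha$-admissible} if
$\{\min E_l:l\le k\}\in S_\alpha$. Each $S_\alpha$ contains the singletons and is
closed under taking subsets. It is also {\em spreading}, that is, closed under
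moving elements to the right. For finite $p$ and $q$, the members of $S_{p+q}$
are the unions of $p$-admissible sequences of members of $S_q$.

Let $Y$ have basis $(y_i)$. As in \cite{OTW}, $\delta_\alpha(Y,|\cdot|)$ is the
largest $\delta$ such that $|\sum z_l|\ge\delta\sum|z_l|$ for all finite block
sequences $(z_l)$ whose supports with respect to $(y_i)$ are
$\alpha$-admissible. For the original norm we write $\delta_\alpha(Y)$. Further,
\begin{align*}
\ddot\delta_\alpha(Y)&=\sup\{\delta_\alpha(Z,|\cdot|): Z\prec Y,\
  |\cdot|\text{ an equivalent norm on }Y\},\\
I_\Delta(Y)&=\inf\{\alpha<\omega_1:\ddot\delta_\alpha(Y)<1\}.
\end{align*}

\begin{Obs}\label{O}
For every equivalent norm $|\cdot|$ on $Y$:
\begin{itemize}
\item[(a)] $\delta_\alpha(Y,|\cdot|)\le\delta_\alpha(Z,|\cdot|)$ if $Z\prec Y$;
\item[(b)] $\delta_p(Y,|\cdot|)\,\delta_q(Y,|\cdot|)\le\delta_{p+q}(Y,|\cdot|)$
 for $p,q\in\N$;
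\item[(c)] $\delta_\alpha(Y,|\cdot|)\le D(Y,|\cdot|)\,\delta_\alpha(Y)$.
\end{itemize}
\end{Obs}

\noindent
Here (a) holds because $S_\alpha$ is spreading, and (b) follows from the
description of $S_{p+q}$. For (c), rescale $|\cdot|$ so that
$\|y\|\le|y|\le D(Y,|\cdot|)\|y\|$ on $Y$.

\bigskip\noindent
If $N$ is a 1-unconditional norm on $c_{00}$, then so is
\[ N'(x)=\max\Big\{\sum_{l=1}^kN(E_lx): k\in\N,\ k\le E_1<\dots<E_k
 \text{ intervals}\Big\}. \]
We have $N\le N'$, and the map $N\mapsto N'$ preserves order and commutes with
multiplication by positive constants. Put $N^{(0)}=N$ and
$N^{(p+1)}=(N^{(p)})'$. By the definition of $S_{p+1}$ and induction,
$N^{(p)}(x)$ is the maximum of $\sum N(E_lx)$ over all $p$-admissible sequences
of intervals.

\begin{Def}{\rm\cite{AD,AO}}
Let $(\theta_n)\subset(0,1)$. The space $T(\theta_n,S_n)_{\N}$ is the completion
of $c_{00}$ in the 1-unconditional norm that satisfies
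\begin{equation}\label{E:norm}
\|x\|=\|x\|_\infty\vee\sup_{p\ge1}\theta_p\|x\|^{(p)}.
\end{equation}
It is called regular if $(\theta_n)$ is non-increasing, tends to $0$, and
satisfies $\theta_{m+n}\ge\theta_m\theta_n$ for all $m,n$.
\end{Def}

\section{A property of averages}\label{S:av}

In this section $(e_i)$ is a 1-unconditional basis of a space $(X,\|\cdot\|)$
with $\delta_1(X)>0$. The letter $N$ denotes a 1-unconditional norm on $c_{00}$
bounded by a multiple of $\|\cdot\|$. Since
$\|\cdot\|'\le\delta_1(X)^{-1}\|\cdot\|$, the norm $N'$ is again of this kind.

Fix $Y\prec X$, with normalized block basis $(y_i)$, and let
$t_i=\max\supp(y_i)$. For a finite sum $y=\sum a_iy_i$, regard $|a_i|$ as a mass
placed at the point $t_i$, and put
\[ \sigma(y)=\sum_i|a_i|,\qquad
 \sigma_m(y)=\max_{F\in S_m}\sum_{i:\,t_i\in F}|a_i|\quad(m\ge0). \]
Thus $\|y\|\le\sigma(y)$ and $\sigma_0(y)=\max|a_i|$. The first lemma is the
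standard existence of special convex combinations (see \cite{AD} and
\cite[Proposition 3.6]{OTW}).

\begin{Lem}\label{L:scc}
Given $m\ge0$, $n\in\N$ and $\eta>0$, there is a convex combination
$y=\sum_{i\in G}a_iy_i$ with $n\le G\in S_{m+1}$ and $\sigma_m(y)<\eta$.
\end{Lem}

\begin{pf}
Fix $k>\max(n,2/\eta)$. For $m=0$ take the average of $y_k,\dots,y_{2k-1}$. For
$m\ge1$, use the case $m-1$ to choose convex combinations $z_1<\dots<z_k$ of
$(y_i)_{i\ge k}$, with index sets in $S_m$, such that
\[ \max\supp(z_{r-1})\cdot\sigma_{m-1}(z_r)<\eta/2\qquad(2\le r\le k). \]
Their average $y$ has its index set in $S_{m+1}$. Let $F\in S_m$, and let $z_s$
be the first of these vectors whose support meets $F$, if there is one. Then $F$
is a union of at most $\max\supp(z_s)$ members of $S_{m-1}$, so each later $z_r$
has mass less than $\eta/2$ on $F$. Hence $\sigma_m(y)\le1/k+\eta/2<\eta$.
\end{pf}

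\begin{Def}
For $m\ge0$ let
\[ u_m(N)=\lim_{\eta\searrow0}\ \sup\{N(y): y\in\spn(y_i),\ \sigma(y)=1,\
 \sigma_m(y)<\eta\}. \]
\end{Def}

\noindent
These sets are non-empty by lemma~\ref{L:scc}. The number $u_m(N)$ is finite and
is monotone in $N$. It depends on the block basis $(y_i)$.

\begin{Prop}\label{P:shift}
For every $m\ge0$,
\begin{itemize}
\item[(1)] $\delta_{m+1}(Y)\le u_m(\|\cdot\|)$;
\item[(2)] $u_{m+1}(N')\le u_m(N)$.
\end{itemize}
\end{Prop}

\begin{pf}
{\bf (1)} Every vector given by lemma~\ref{L:scc} has norm at least
$\delta_{m+1}(Y)$.

\noindent
{\bf (2)} Let $c>u_m(N)$, and take $K$ with $N'\le K\|\cdot\|$. There is
$\eta>0$ such that $N(y)\le c\sigma(y)$ whenever $\sigma_m(y)<\eta\sigma(y)$.
For the other $y$ we have $N(y)\le K\sigma(y)\le(K/\eta)\sigma_m(y)$. Therefore
\begin{equation}\label{E:affine}
N(y)\le c\,\sigma(y)+(K/\eta)\,\sigma_m(y)\qquad\text{for all }y\in\spn(y_i).
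\end{equation}

Let $y=\sum a_iy_i$ and let $k\le E_1<\dots<E_k$ be intervals. Write $y=w+z$,
where $w$ collects the terms for which $\ran(y_i)$ meets some $E_l$ without
being contained in it. Each such range contains an endpoint of some $E_l$. So
there are at most $2k$ such terms, all with $t_i\ge k$, and
\[ \sigma(w)\le2\sigma_1(y)\le2\sigma_{m+1}(y). \]
The vector $E_lz$ is the sum of the terms $a_iy_i$ with
$\ran(y_i)\subseteq E_l$. Hence
\[ \sum_l\sigma(E_lz)\le\sigma(y),\qquad
 \sum_l\sigma_m(E_lz)\le\sigma_{m+1}(y). \]
The second inequality holds because $\sigma_m(E_lz)$ is attained on a set
$F_l\in S_m$ contained in $E_l$, and $\bigcup_lF_l\in S_{m+1}$. Applying
(\ref{E:affine}) to each $E_lz$ gives
\[ \sum_lN(E_ly)\le N'(w)+\sum_lN(E_lz)
 \le c\,\sigma(y)+(2K+K/\eta)\,\sigma_{m+1}(y). \]
The right side therefore bounds $N'(y)$, and so $u_{m+1}(N')\le c$.
\end{pf}

\noindent
Discarding the split blocks is a familiar step (compare \cite[Lemma 3]{LT}). The
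gain comes from (\ref{E:affine}). It holds on the whole span, so the pieces
$E_lz$ need not be averages of any special form.

\section{The space $T(\theta_n,S_n)_{\N}$}\label{S:T}

From here on $X=T(\theta_n,S_n)_{\N}$ is regular. By Fekete's lemma,
$\theta=\lim_n\theta_n^{1/n}$ exists and equals $\sup_n\theta_n^{1/n}$. Put
\[ \psi_j=\sup_{p\ge j}\frac{\theta_p}{\theta^p}\in(0,1]. \]
By (\ref{E:norm}) and observation~\ref{O}(a), $\delta_n(Y)\ge\theta_n$ for all
$Y\prec X$. In particular section~\ref{S:av} applies to $X$.

\begin{Thm}[Androulakis and Odell]\label{T:main}
Let $X=T(\theta_n,S_n)_{\N}$ be regular.
\begin{itemize}
\item[(1)] Every $Y\prec X$ has $\ddot\delta_1(Y)=\theta$. For each $\eps>0$,
 some equivalent norm on $X$ satisfies $\delta_1(X,|\cdot|)>\theta-\eps$, with
 admissibility taken with respect to $(e_i)$.
\item[(2)] Every $Y\prec X$ has $\ddot\delta_n(Y)=\theta^n$ for all $n\in\N$, and
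 $\ddot\delta_\omega(Y)=0$.
\item[(3)] Every $Y\prec X$ has $I_\Delta(Y)=\omega$ if $\theta=1$, and
 $I_\Delta(Y)=1$ if $\theta<1$.
\item[(4)] $X$ is arbitrarily distortable provided $\theta_n/\theta^n\to0$.
\end{itemize}
\end{Thm}

\noindent
We deduce this from a lower and an upper estimate.

\begin{Prop}\label{P:renorm}
For $0<\rho<\theta$ there is an equivalent 1-unconditional norm $|\cdot|_\rho$
on $X$ with $\delta_1(X,|\cdot|_\rho)\ge\rho$.
\end{Prop}

\begin{Thm}\label{T:upper}
If $Y\prec X$ and $j\ge0$, then $\delta_{j+1}(Y)\le\theta^j\psi_{j+1}$.
\end{Thm}

\begin{pf}[Proof of theorem~\ref{T:main}]
By proposition~\ref{P:renorm} and observation~\ref{O}(a),(b),
\begin{equation}\label{E:lower}
\delta_n(Y,|\cdot|_\rho)\ge\rho^n\qquad(Y\prec X,\ n\in\N,\ 0<\rho<\theta).
\end{equation}

\noindent
{\bf (1), (2)} Proposition~\ref{P:renorm} gives the second assertion of (1), and
(\ref{E:lower}) gives $\ddot\delta_n(Y)\ge\theta^n$. Now let $Z\prec Y$, let
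$|\cdot|$ be an equivalent norm on $Y$, and put $D=D(Y,|\cdot|)$. By
observation~\ref{O}(b),(c) and theorem~\ref{T:upper},
\[ \delta_n(Z,|\cdot|)^k\le\delta_{nk}(Z,|\cdot|)\le D\,\theta^{nk-1}. \]
Taking $k$th roots and letting $k\to\infty$ gives
$\delta_n(Z,|\cdot|)\le\theta^n$. Thus $\ddot\delta_n(Y)=\theta^n$.

Let $\alpha_n\nearrow\omega$ be the sequence defining $S_\omega$. Let $(z_i)$ be
the basis of $Z$, and let $Z_n$ have basis $(z_i)_{i\ge n}$. A sequence that is
$\alpha_n$-admissible in $Z_n$ is $\omega$-admissible in $Z$. So for large $n$,
\[ \delta_\omega(Z,|\cdot|)\le\delta_{\alpha_n}(Z_n,|\cdot|)
 \le D\,\theta^{\alpha_n-1}\psi_{\alpha_n}. \]
The right side tends to $0$. This is clear if $\theta<1$, and if $\theta=1$ then
$\psi_j=\theta_j\to0$. Hence $\ddot\delta_\omega(Y)=0$.

\noindent
{\bf (3)} This follows from (2), since $\ddot\delta_0(Y)=1$.

\noindent
{\bf (4)} By observation~\ref{O}(c), (\ref{E:lower}) and theorem~\ref{T:upper},
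\[ D(Y,|\cdot|_\rho)\ge\frac{\rho^n}{\theta^{n-1}\psi_n}
 \qquad\text{for all }Y\prec X. \]
The hypothesis says that $\psi_n\to0$. Given $\lambda$, choose $n$ with
$\theta/\psi_n>\lambda$. For $\rho$ close to $\theta$ the right side then exceeds
$\lambda$.
\end{pf}

\begin{pf}[Proof of proposition~\ref{P:renorm}]
Put
\[ |x|_\rho=\sum_{p\ge0}\rho^p\|x\|^{(p)}. \]
Then $\|x\|\le|x|_\rho\le(1+\sum_{p\ge1}\rho^p/\theta_p)\|x\|$, and the last
series converges by the root test. If $k\le x_1<\dots<x_k$, then
$\|\sum x_l\|^{(p+1)}\ge\sum\|x_l\|^{(p)}$. Multiply by $\rho^{p+1}$ and sum over
$p\ge0$ to get $|\sum x_l|_\rho\ge\rho\sum|x_l|_\rho$.
\end{pf}

\noindent
Two lemmas prepare for theorem~\ref{T:upper}. The first finds vectors whose norm
grows by a factor of at most about $\theta^{-p}$ under $p$ splittings.

\begin{Lem}\label{L:good}
Let $Y\prec X$, $J\ge0$ and $\eps>0$. There is a finitely supported $x\in Y$ with
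$\|x\|=1$ and $\|x\|^{(p)}\le(1+\eps)\theta^{-p}$ for $0\le p\le J$.
\end{Lem}

\begin{pf}
Choose $0<\rho<\theta$ with $(\theta/\rho)^J<1+\eps$. Let $v_m=u_m(\|\cdot\|)$,
computed for the normalized basis of $Y$. By proposition~\ref{P:shift}(1),
$v_m\ge\theta_{m+1}$, so $v_m/\rho^m\to\infty$. Hence there is $m\ge J$ such that
$v_r/\rho^r\le v_m/\rho^m$ for all $r\le m$. Applying
proposition~\ref{P:shift}(2) $p$ times, we get
\[ u_m(\|\cdot\|^{(p)})\le v_{m-p}\le\rho^{-p}v_m\qquad(0\le p\le J). \]
Take $z_n$ with $\sigma(z_n)=1$, $\sigma_m(z_n)\to0$ and $\|z_n\|\to v_m$. For
$0\le p\le J$,
\[ \limsup_n\frac{\|z_n\|^{(p)}}{\|z_n\|}\le\rho^{-p}<(1+\eps)\theta^{-p}. \]
So $x=z_n/\|z_n\|$ works for large $n$.
\end{pf}

\noindent
The second lemma does the work usually done by regrouping the tree analysis of a
functional (compare \cite[Section 1]{KMP}). For $j\ge0$, shift the weights in
(\ref{E:norm}) and put
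\[ N_j(x)=\|x\|_\infty\vee\sup_{p\ge1}\theta_{j+p}\|x\|^{(p)}. \]
These are 1-unconditional norms, and $N_j\le N_0=\|\cdot\|$.

\begin{Lem}\label{L:unfold}
$N_j\le(N_{j+1})'$ for all $j\ge0$.
\end{Lem}

\begin{pf}
We have $\theta_{j+p}\|\cdot\|^{(p-1)}\le N_{j+1}$ for all $p\ge1$. For $p\ge2$
this is part of the definition of $N_{j+1}$. For $p=1$, multiply (\ref{E:norm})
by $\theta_{j+1}$ and use $\theta_{j+1}\theta_q\le\theta_{j+1+q}$. Applying
$N\mapsto N'$ gives $\theta_{j+p}\|\cdot\|^{(p)}\le(N_{j+1})'$. Finally,
$\|\cdot\|_\infty\le N_{j+1}\le(N_{j+1})'$.
\end{pf}

\begin{pf}[Proof of theorem~\ref{T:upper}]
Let $\eps>0$ and
\[ c=(1+\eps)\sup_{p\ge1}\theta_{j+p}\theta^{-p}=(1+\eps)\theta^j\psi_{j+1}. \]
We choose normalized $x_1<x_2<\cdots$ in $Y$ and integers $0=J_1<J_2<\cdots$ so
that, for all $i,p\in\N$,
\begin{equation}\label{E:ris}
\theta_{j+p}\|x_i\|^{(p)}\le c\qquad\text{unless }J_i<p\le J_{i+1}.
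\end{equation}
Given $J_i$, lemma~\ref{L:good} applied to a tail of $Y$ provides $x_i$ satisfying
this inequality for $p\le J_i$. Since $\|x_i\|^{(p)}\le\|x_i\|_{\ell_1}$ and
$\theta_{j+p}\to0$, the inequality also holds for all $p$ beyond some
$J_{i+1}>J_i$.

For fixed $p$, at most one $i$ is exceptional in (\ref{E:ris}), and for that $i$
we still have $\theta_{j+p}\|x_i\|^{(p)}\le\|x_i\|=1$. Also
$\|\sum a_ix_i\|_\infty\le\max|a_i|$. By the triangle inequality,
\[ N_j\Big(\sum a_ix_i\Big)\le c\sum|a_i|+\max|a_i|. \]
Now compute the numbers $u_m$ for the block basis $(x_i)$. The last inequality
gives $u_0(N_j)\le c$. By lemma~\ref{L:unfold} and proposition~\ref{P:shift}(2),
$u_{m+1}(N_r)\le u_m(N_{r+1})$ for all $m,r\ge0$. With observation~\ref{O}(a) and
proposition~\ref{P:shift}(1), this yields
\[ \delta_{j+1}(Y)\le u_j(N_0)\le u_{j-1}(N_1)\le\dots\le u_0(N_j)\le c. \]
Let $\eps\to0$.
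\end{pf}

\noindent
The proof of theorem~\ref{T:main} is now complete. The same argument, with one
addition, improves theorem~\ref{T:upper} by a factor $\theta$. The resulting
bound implies the upper estimates of both Theorem 4.4 and Theorem 4.16 of
\cite{AO}.

\begin{Thm}\label{T:sharp}
If $Y\prec X$ and $n\in\N$, then $\theta_n\le\delta_n(Y)\le\theta^n\psi_n$.
\end{Thm}

\begin{pf}
The lower bound was noted above. For $k\in\N$ let $N_{[k]}(x)$ be the maximum of
$\sum_lN(E_lx)$ over all sequences of at most $k$ successive intervals. Then
$N_{[k]}\le kN$, and
\[ u_m(N_{[k]})\le u_m(N). \]
Indeed, decompose $y=w+z$ as in the proof of proposition~\ref{P:shift}(2). Now
$\sigma(w)\le2k\sigma_m(y)$ and $\sum_l\sigma_m(E_lz)\le k\sigma_m(y)$, so
(\ref{E:affine}) gives $N_{[k]}(y)\le c\sigma(y)+(2k^2K+kK/\eta)\sigma_m(y)$.

Write $\|\cdot\|_{k,p}=(\|\cdot\|^{(p)})_{[k]}$. Since
$u_m(\|\cdot\|_{k,p})\le u_m(\|\cdot\|^{(p)})$, the proof of lemma~\ref{L:good}
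gives $\|x\|_{k,p}\le(1+\eps)\theta^{-p}$ for $0\le p\le J$, for any $k$ fixed in
advance.

Put $j=n-1$ and
$c=(1+\eps)\sup_{p\ge1}\theta_{j+p}\theta^{1-p}=(1+\eps)\theta^n\psi_n$. Choose
$(x_i)$ and $(J_i)$ as before, now with
\[ \theta_{j+p}\|x_i\|_{k_i,p-1}\le c\qquad\text{unless }J_i<p\le J_{i+1}, \]
where $k_1=1$ and $k_i=\max\supp(x_{i-1})$ for $i\ge2$. Fix $p\ge1$ and intervals
$k\le E_1<\dots<E_k$, and let $s$ be least with $k\le\max\supp(x_s)$. Consider
the numbers
\[ b_i=\theta_{j+p}\sum_l\|E_lx_i\|^{(p-1)}\le\theta_{j+p}\|x_i\|^{(p)}\le1. \]
They vanish for $i<s$. For $i>s$ we have $k\le k_i$, so $b_i\le c$ with at most
one exception. Hence $N_j(\sum a_ix_i)\le c\sum|a_i|+2\max|a_i|$. Thus
$u_0(N_j)\le c$, and $\delta_n(Y)\le c$ follows as before.
\end{pf}

\noindent
{\bf Remark} At the end of \cite{AO} it is asked whether $\delta_n(Y)=\theta_n$
for all $Y\prec X$ and all $n$. By theorem~\ref{T:sharp} this holds whenever
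$(\theta_n/\theta^n)$ is non-increasing. That includes every regular space with
$\theta=1$, and also Tsirelson's space, for which the equality is due to
\cite{OTW}.

\end{document}
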